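\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\B}{\mathrm B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\id}{\mathrm{id}}
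\newcommand{\one}{\mathbf 1}
\newcommand{\un}{\langle1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}

\begin{document}
\title{Motivic Snaith Decompositions for the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We split the rank filtrations of the classifying spaces of the symplectic and orthogonal groups in the motivic stable homotopy category of any scheme, with no prime inverted in the base or in the coefficients. The method also splits the stacks of symmetric bilinear and hermitian forms. It rests on a transfer that does not require dualizable fibers. For the general linear groups we show that the splitting holds even without $\Aff^1$-invariance.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

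The rank filtrations of $\B\mathrm U(n)$ and $\B\Sp(n)$ split stably by work of Snaith \cite{Sna}, and that of $\B\Or(n)$ by work of Mitchell and Priddy \cite{MP}. Kleen \cite{Kle} proved the motivic counterpart of the first of these results: the filtration of $\B\GL_m$ splits in $\SH(S)$ for every scheme $S$. Joshua and Pelaez \cite{JP} later approached this splitting over fields through double coset formulas.

We extend Kleen's theorem to all four classical series. Here $\Or_n$ is the orthogonal group scheme of the split quadratic form of rank $n$, embedded in $\Or_{n+2}$ by adding a hyperbolic plane, and $\B G$ is the stack of fppf $G$-torsors.

\begin{theorem}\label{thm:main}
Let $S$ be any scheme and let $(G_n)_{n\ge0}$ be one of the sequences
\[
\GL_n,\qquad \Sp_{2n},\qquad \Or_{2n},\qquad \Or_{2n+1},\qquad \SO_{2n+1}.
\]
Then each map $\B G_{n-1,+}\to\B G_{n,+}$ has a retraction in $\SH(S)$. Hence
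\[
\B G_{m,+}\simeq\bigvee_{i=0}^m\B G_i/\B G_{i-1}.
\]
\end{theorem}

We deduce this from a theorem on hermitian forms. Let $R$ be $\cO_S$, a quadratic \'etale $\cO_S$-algebra, or a quaternion Azumaya algebra, with its standard involution. Let $\cH_n$ be the stack of nondegenerate hermitian forms of rank $n$ over $R$; see Definition~\ref{def:forms}.

\begin{theorem}\label{thm:herm}
Let $S$ be quasi-compact and quasi-separated. The map $\cH_{n-1,+}\to\cH_{n,+}$ given by $V\mapsto V\perp\un$ has a retraction in $\SH(S)$. Hence $\cH_{m,+}\simeq\bigvee_{i=0}^m\cH_i/\cH_{i-1}$.
\end{theorem}

For $R=\cO\times\cO$ this is Kleen's theorem, and for $R=M_2(\cO)$ it is the symplectic case. Nonsplit algebras give the unitary and quaternionic unitary groups. For $R=\cO$ it splits the stack of symmetric bilinear forms in every characteristic. When $2$ is invertible this stack is $\B\Or_n$, and we obtain the motivic form of the Mitchell--Priddy splitting, one rank at a time.

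Kleen's statement itself can be lifted to the category $\MS_S$ of non-$\Aff^1$-invariant motivic spectra of Annala, Hoyois and Iwasa \cite{AHI1,AHI2}, of which $\SH(S)$ is a localization. Write $\gamma_i$ for the universal bundle on $\B\GL_i$.

\begin{theorem}\label{thm:ms}
For every derived scheme $S$, the rank filtration of $\B\GL_m$ splits in $\MS_S$, and $\B\GL_{m,+}\simeq\bigvee_{i=0}^m\Th_{\B\GL_i}(\gamma_i^\vee)$.
\end{theorem}

Over a regular base with the residue characteristics inverted in the coefficients, this can also be deduced from \cite{Kle} and Burghardt's theorem on the $\Aff^1$-invariance of the sphere \cite[Theorem~3.1.1]{Bur}. Our proof is integral. We do not know whether the other cases of Theorem~\ref{thm:main} lift to $\MS_S$.

The sequences $\mathrm{SL}_n$ and $\SO_{2n}$ cannot be added to Theorem~\ref{thm:main}, as complex realization shows. The relation $\mathrm{Sq}^2c_2=c_3$ prevents $\B\mathrm{SU}(2)$ from splitting off $\B\mathrm{SU}(3)$, and for $n\geq1$ the rational Euler class of $\B\SO(2n)$ does not extend to $\B\SO(2n+2)$.

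\paragraph*{Overview}
As in \cite{MP,Kle}, we transfer along the space $D$ of decompositions of a given object into two summands. As in Schwede's treatment of global Mackey functors \cite{Sch}, we phrase the splitting as surjectivity of a restriction map.

A Becker--Gottlieb transfer is not available in our generality. For the bilinear form $\langle1,1\rangle$ over $\ZZ$, the scheme $D$ is $\PP^1\smallsetminus\{x^2+y^2=0\}$. Its Euler characteristic jumps at $2$, so it is not dualizable. We instead embed $D$ as a closed subscheme of Jouanolou's affine bundle over a Grassmannian, and use Gysin maps (Section~\ref{sec:gysin}). In Section~\ref{sec:decomp} an explicit polynomial map takes the place of the double coset formula. It separates the support of the transfer into a main term and a part on which the summand contains a unit vector. This proves Theorem~\ref{thm:herm}. For quadratic forms over $\ZZ$ we stabilize by the $E_8$ lattice and combine several transfers into an operator whose invertibility can be tested over prime fields (Section~\ref{sec:proof}). Section~\ref{sec:ms} proves Theorem~\ref{thm:ms}.

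\paragraph*{Notation}
In the proofs all schemes are quasi-compact and quasi-separated. This suffices for Theorems~\ref{thm:main} and~\ref{thm:ms}, which pull back from $\ZZ$. We write $X_+$ also for the $\PP^1$-suspension spectrum of $X$. Stacks with negative index are empty, and $X/\varnothing=X_+$.

For $Y\in\SH(S)$, an $S$-scheme $X$ and a virtual vector bundle $\xi$ on $X$, put
\[
Y(X;\xi)=[\one_X,\Sigma^\xi Y_X],\qquad Y(X)=Y(X;0).
\]
An \emph{affine bundle} is a finite composite of torsors under vector bundles. Affine bundles induce isomorphisms on these groups. Tangent bundles and dimensions are relative to the base scheme under discussion.

\section{Gysin Transfers in Motivic Homotopy Theory}\label{sec:gysin}

Fix an $S$-scheme $B$ and $Y\in\SH(S)$. We recall the Gysin maps of D\'eglise, Jin and Khan \cite[\S\S3--4]{DJK}. A projective morphism $g\colon X\to X'$ of smooth separated $B$-schemes induces maps
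\[
g_*\colon Y(X;T_X-g^*T_{X'}+g^*\xi)\longrightarrow Y(X';\xi).
\]
They are natural in $Y$, compatible with composition and Tor-independent base change, and satisfy the projection formula.

Let $k\colon Z\to J$ be any closed immersion. A cohomotopy class with supports $\theta\colon k_*\one_Z\to\Sigma^\xi\one_J$ and a class $\kappa\in Y(Z)$ have a product $\theta\cdot\kappa\in Y(J;\xi)$, namely
\[
\one_J\longrightarrow k_*\one_Z\xrightarrow{\ \kappa\ }k_*Y_Z\simeq k_*\one_Z\wedge Y_J\xrightarrow{\ \theta\ }\Sigma^\xi Y_J.
\]
This product commutes with arbitrary pullback. If $Z$ and $J$ are smooth over $B$ and $\xi|_Z$ is identified with the normal bundle, then $k_*\kappa=\theta\cdot\kappa$, where $\theta$ is the Thom class. Thom classes are preserved by transverse pullback.

\begin{definition}
A \emph{transfer datum} $(X,J,D,\nu)$ over $B$ consists of morphisms
\[
D\xrightarrow{\ s\ }J\xrightarrow{\ \pi\ }X\xrightarrow{\ f\ }B
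\]
and an isomorphism $\nu\colon N_{D/J}\to T_X|_D$. Here $f$ is smooth and projective, $\pi$ is an affine bundle, and $s$ is a closed immersion with $D$ smooth over $B$. Its \emph{transfer} is
\[
\tau\colon Y(D)\xrightarrow{\ s_*\ }Y(J;T_X)\xrightarrow{(\pi^*)^{-1}}Y(X;T_X)\xrightarrow{\ f_*\ }Y(B).
\]
\end{definition}

The transfer is natural in $Y$, commutes with any base change in $B$, and satisfies the projection formula. The scheme $D$ need not be proper or dualizable over $B$.

\begin{proposition}\label{prop:props}
Let $(X,J,D,\nu)$ be a transfer datum.
\begin{enumerate}
\item Let $\tilde\pi\colon\tilde J\to X$ be an affine bundle and $h\colon\tilde J\to J$ an $X$-morphism. Suppose that $h^{-1}(D)=Z_0\sqcup Z_1$, with $Z_0$ smooth over $B$ and of codimension $\dim X$ in $\tilde J$. Then $(X,\tilde J,Z_0,h^*\nu)$ is a transfer datum. If $\kappa\in Y(D)$ vanishes on $Z_1$, the transfer of $\kappa|_{Z_0}$ for this datum is $\tau(\kappa)$.
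\item Let $i\colon X_0\to X$ be a closed immersion, with $X_0$ smooth over $B$ and $D\subset J_0=\pi^{-1}(X_0)$. Suppose that $\nu$ restricts to an isomorphism $\nu_0\colon N_{D/J_0}\to T_{X_0}|_D$. Suppose also that the induced automorphism of the quotient $N_{X_0/X}|_D$ acts as the identity on its Thom spectrum in $\SH(D)$. Then $(X_0,J_0,D,\nu_0)$ has transfer $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The pullback of the conormal bundle of $D$ surjects onto that of $Z_0$, and the ranks agree. So $h$ is transverse to $D$ along $Z_0$. Let $\theta$ be the Thom class of $D$. Then $h^*\theta=\theta_0+\theta_1$ with $\theta_j$ supported on $Z_j$, and restriction to $\tilde J\smallsetminus Z_1$ shows that $\theta_0$ is the Thom class of $Z_0$. Therefore
\[
h^*s_*\kappa=\theta_0\cdot\kappa|_{Z_0}+\theta_1\cdot\kappa|_{Z_1}=\theta_0\cdot\kappa|_{Z_0}.
\]
Now use $h^*\pi^*=\tilde\pi^*$.

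(ii) Factor $s$ through $s_0\colon D\to J_0$, and let $\pi_0\colon J_0\to X_0$ be the projection. Composition and base change give $(\pi^*)^{-1}s_*=i_*(\pi_0^*)^{-1}s_{0*}$. The hypothesis on $\nu$ says that the twists on the two sides are identified in the same way. Apply $f_*$.
\end{proof}

\section{Transfers of Orthogonal Decompositions}\label{sec:decomp}

Let $R$ be as in the introduction. We call sections of $\cO\subset R$ \emph{scalars} and write $\mathrm N(c)=\bar cc$, which is a scalar.

\begin{definition}\label{def:forms}
A \emph{hermitian form} of rank $n$ on $B$ is a locally free right $R_B$-module $V$ of rank $n$ with a perfect pairing $b\colon V\times V\to R_B$ such that
\[
b(x\alpha,y\beta)=\bar\alpha\,b(x,y)\,\beta,\qquad b(y,x)=\overline{b(x,y)},\qquad b(x,x)\in\cO .
\]
These form the stack $\cH_n$. A \emph{unit vector} is a section $z$ with $b(z,z)=1$. It splits off an orthogonal summand $\un$.

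A \emph{quadratic form} will mean a vector bundle $V$ with a quadratic form which, at each geometric point, has no nontrivial zero on the radical of its polar form $b$. Those of rank $n$ form the stack $\cQ_n=\B\Or_n$. When discussing quadratic forms we take $R=\cO$.
\end{definition}

We have $\cH_n=\B\GL_n$ for $R=\cO\times\cO$. For $R=M_2(\cO)$, Morita equivalence identifies hermitian forms of rank $n$ with symplectic bundles of rank $2n$, so $\cH_n=\B\Sp_{2n}$. The radical of a quadratic form at a point is zero, except in odd rank and characteristic $2$, where it is a line. See \cite{Knu} for background on forms.

Let $V$ be a hermitian or quadratic form of rank $n$ on $B$, and let $0\le r\le n$. In the quadratic case assume that $n-r$ is even. Let $X=\Gr_r(V)$ be the scheme of rank $r$ submodules $P\subset V$ that are locally direct summands. It is smooth and projective, with tangent bundle $\Hom_R(P,V/P)$. Let $J_r(V)$ be the scheme of $R$-linear idempotents $p$ of $V$ whose image $P$ has rank $r$, and put $P'=\ker p$. The map $J_r(V)\to X$ is a torsor under $\Hom_R(V/P,P)$.

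Define $D_r(V)\subset J_r(V)$ to be the zero scheme of the section
\[
\sigma=b|_{P'\times P}
\]
of the bundle of sesquilinear pairings $P'\times P\to R$. It classifies decompositions $V=W\perp W'$ with $W$ of rank $r$. The pairing on $W'$ is perfect. In the quadratic case this holds because, in characteristic $2$, its radical has even dimension and is contained in that of $V$. Thus $D_r(V)$ is the open subscheme of $\Gr_{n-r}(V)$ on which $b$ restricts to a perfect pairing. In particular it is smooth of dimension $\dim X$, and $\sigma$ is transverse to the zero section.

On $D_r(V)$, the rule $\varphi\mapsto b(-,\varphi\,-)$ identifies $T_X=\Hom_R(W,W')$ with the bundle of pairings. So $d\sigma$ defines an isomorphism $\nu$, and we have a transfer datum. Denote its transfer by
\[
\tau_{V,r}\colon Y(D_r(V))\longrightarrow Y(B).
\]
It depends only on the pairing $b$, is unchanged by Morita equivalence, and is the identity for $r=n$.

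\begin{lemma}\label{lem:fubini}
Let $V$ be hermitian and $i\le r\le n$. On the scheme of decompositions $V=W_1\perp W_2\perp W_3$ of ranks $i$, $r-i$, $n-r$ we have
\[
\tau_{V,r}\circ\tau_{W_1\perp W_2,\,i}=\tau_{V,i}\circ\tau_{W_2\perp W_3,\,r-i}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the scheme of flags of ranks $i\le r$ in $V$. Let $J_F\to F$ be the affine bundle of decompositions $V=P_1\oplus P_2\oplus P_3$ that split the flag. On $J_F$ we have $T_F=\bigoplus_{\alpha<\beta}\Hom_R(P_\alpha,P_\beta)$. The orthogonal decompositions are cut out by the three sections $b|_{P_\beta\times P_\alpha}$, whose derivatives define a transfer datum as above.

The datum for $W_1\perp W_2$ uses the restrictions to $D_r(V)$ of the maps
\[
J_F\longrightarrow F\times_{\Gr_r(V)}J_r(V)\longrightarrow J_r(V).
\]
Gysin maps compose, and they commute with pullback along affine bundles. So the left side is the transfer of the flag datum. The identifications of normal with tangent bundles agree, since both are induced by the same three derivatives on a subbundle and its quotient. The same argument for $F\to\Gr_i(V)$ applies to the right side.
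\end{proof}

We now compare the transfers of $V$ and $V\perp\un$. The following functions will produce the required unit vectors.

\begin{lemma}\label{lem:poly}
There are an affine bundle $\Omega\to S$ and regular functions $a\in\cO$ and $m,c\in R$ of the variables $t\in R$ and $\omega\in\Omega$ such that:
\begin{enumerate}
\item $a-1=m(1-t)$;
\item on the subscheme where $t$ is a scalar, $c$ is divisible by $t$ and $a=t\,\mathrm N(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R=\cO$ take $\Omega=S$, $a=t^3$, $c=t$ and $m=-(1+t+t^2)$.

Otherwise the trace $\mathrm{Tr}(\alpha)=\alpha+\bar\alpha$ is a surjection $R\to\cO$. Let $\Omega=\{\omega:\mathrm{Tr}(\omega)=1\}$ and put
\begin{gather*}
x=\mathrm{Tr}(\omega t),\qquad c=x\bigl(1+3(1-x)\omega\bigr),\qquad e=1+2x+3x^2-9x^3\mathrm N(\omega),\\
a=1-e\,\mathrm N(1-t),\qquad m=-e\,(1-\bar t).
\end{gather*}
Then (i) holds. We also have
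\[
x\,\mathrm N(c)=x^3(4-3x)+9x^3(1-x)^2\mathrm N(\omega)=1-e(1-x)^2.
\]
If $t$ is a scalar, then $x=t$, and (ii) follows.
\end{proof}

\begin{proposition}\label{prop:key}
Let $V=V_0\perp\un$ be hermitian, with $r\le\operatorname{rank}V_0$. Suppose that $\kappa\in Y(D_r(V))$ vanishes on every $D_r(V)$-scheme over which $W$ has a unit vector. Embed $D_r(V_0)$ in $D_r(V)$ by $(W,W')\mapsto(W,W'\perp\un)$. Then
\[
\tau_{V,r}(\kappa)=\tau_{V_0,r}\bigl(\kappa|_{D_r(V_0)}\bigr).
\]
\end{proposition}

\begin{proof}
Let $v$ be the basis vector of $\un$ and $\lambda=b(v,-)$. The zero scheme of $\lambda|_P$ in $X=\Gr_r(V)$ is $X_0=\Gr_r(V_0)$. On $\tilde J=J_r(V)\times_S\Omega$ put
\[
w=p(v),\qquad t=\lambda(w),\qquad\beta=b(w,w),
\]
and take $a,m,c$ from Lemma~\ref{lem:poly}. The formula
\[
q(y)=p(y)+w\,m\,\lambda\bigl(y-p(y)\bigr)
\]
defines another retraction of $V$ onto $P$. So $h(p,\omega)=q$ is an $X$-morphism $\tilde J\to J_r(V)$. We have $q(v)=w+wm(1-t)=wa$, and hence
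\begin{equation}\label{eq:sigma}
b\bigl(v-q(v),y\bigr)=\lambda(y)-a\,b(w,y)\qquad(y\in P).
\end{equation}

Let $Z=h^{-1}(D_r(V))$. On $Z$ the expression \eqref{eq:sigma} vanishes, because $v-q(v)\in\ker q$. Taking $y=w$ gives $t=a\beta$. Thus $t$ is a scalar on $Z$, and Lemma~\ref{lem:poly}(ii) gives
\[
t\,\bigl(1-\mathrm N(c)\beta\bigr)=0.
\]
Since $t$ divides $\mathrm N(c)$, the two factors generate the unit ideal. Therefore $Z=Z_0\sqcup Z_1$, where $Z_0$ is defined by $t=0$ and $Z_1$ by $\mathrm N(c)\beta=1$. On $Z_1$ the section $wc$ is a unit vector of $W$. So $\kappa|_{Z_1}=0$.

Next we identify $Z_0$. Let $\tilde J_0$ be the preimage of $X_0$ in $\tilde J$. On $Z_0$ we have $a=0$, so $\lambda|_P=0$ by \eqref{eq:sigma}. Conversely $t=0$ on $\tilde J_0$. Hence $Z_0=Z\cap\tilde J_0$ as schemes. On $\tilde J_0$ we have $a=0$ and $m=-1$, so $q$ is $p|_{V_0}$ extended by $q(v)=0$. The map
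\[
\rho\colon\tilde J_0\longrightarrow J_r(V_0),\qquad(p,\omega)\longmapsto p|_{V_0},
\]
is an affine bundle with fiber coordinates $w\in P$ and $\omega$, and $Z_0=\rho^{-1}(D_r(V_0))$. Thus $Z_0$ is smooth, of codimension $\dim X$ in $\tilde J$. By Proposition~\ref{prop:props}(i), the datum $(X,\tilde J,Z_0,h^*\nu)$ computes $\tau_{V,r}(\kappa)$.

It remains to compare normal bundles. On $\tilde J_0$ the section $h^*\sigma$ is the pullback of the corresponding section for $V_0$, extended by zero on $v$. So $h^*\nu$ restricts on $N_{Z_0/\tilde J_0}$ to the pullback of the isomorphism $\nu_0$ for $V_0$. The induced automorphism of $N_{X_0/X}|_{Z_0}=\Hom_R(W,R)$ is the derivative of \eqref{eq:sigma}. The term $\lambda(y)$ contributes the identity. The term $a\,b(w,y)$ contributes zero along $\{w=0\}\subset Z_0$, where both factors vanish. Since $Z_0$ is a vector bundle over this locus, homotopy invariance shows that the automorphism acts as the identity on the Thom spectrum.

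Proposition~\ref{prop:props}(ii) now replaces our datum by $(X_0,\tilde J_0,Z_0,\rho^*\nu_0)$. Part (i), applied to $\rho$, replaces this by the datum for $V_0$.
\end{proof}

\section{Proof of the Splitting Theorems}\label{sec:proof}

For $\cM=\cH_n$ or $\cQ_n$, let $\Ch(\cM;Y)$ be the group of characteristic classes $V\mapsto\kappa(V)\in Y(B)$. Appendix~\ref{sec:app} gives the precise definition and compares these classes with maps $\cM_+\to Y$. A class $\kappa$ in rank $r$ determines a class $\tau\kappa$ in rank $n\ge r$ by
\[
(\tau\kappa)(V)=\tau_{V,r}\bigl(\kappa(W)\bigr),
\]
where $n-r$ is even in the quadratic case. Call a class on $\cH_r$ \emph{reduced} if it restricts to zero on $\cH_{r-1}$. For a reduced class, repeated use of Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:extend}
(\tau\kappa)(V\perp\un^{l})=\kappa(V)\qquad(V\in\cH_r,\ l\ge0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
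We show by induction on $r$ that $\Ch(\cH_n;Y)\to\Ch(\cH_r;Y)$ is surjective for all $n\ge r$ and all $Y$. Let $\kappa$ be a class on $\cH_r$. By induction, its restriction to $\cH_{r-1}$ extends to a class $\kappa'$ on $\cH_n$; for $r=0$ take $\kappa'=0$. Then $\kappa-\kappa'|_{\cH_r}$ is reduced, so it extends by \eqref{eq:extend}. Lemma~\ref{lem:classes}(iii) now gives the retraction. The cofiber sequences $\cH_{n-1,+}\to\cH_{n,+}\to\cH_n/\cH_{n-1}$ therefore split.
\end{proof}

To treat quadratic forms we need to know what the transfer does to classes that are not reduced. Let $\Fil^i\subset\Ch(\cH_r;Y)$ consist of the classes vanishing on $\cH_{i-1}$. Then $\Fil^0$ is the whole group and $\Fil^{r+1}=0$.

\begin{lemma}\label{lem:triangular}
Fix $l\ge0$ and define an operator $\phi$ on $\Ch(\cH_r;Y)$ by $(\phi\kappa)(V)=(\tau\kappa)(V\perp\un^l)$. It preserves the filtration, and acts on $\Fil^i/\Fil^{i+1}$ as multiplication by
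\[
\chi=\tau_{\un^{r-i+l},\,r-i}(1)\in[\one_S,\one_S].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:extend}, $\Fil^i$ is generated by the classes $\tau\kappa_j$, with $i\le j\le r$ and $\kappa_j$ a reduced class on $\cH_j$. So it suffices to show that $\phi(\tau\kappa_i)$ restricts to $\chi\kappa_i$ on $\cH_i$. Take $U\in\cH_i$ and put $V=U\perp\un^{r-i+l}$. By Lemma~\ref{lem:fubini} and the projection formula, the value of this restriction on $U$ is
\[
\tau_{V,i}\bigl(\kappa_i(W)\cdot\tau_{W',r-i}(1)\bigr).
\]
The class in parentheses vanishes wherever $W$ has a unit vector. Proposition~\ref{prop:key} removes the summands $\un$ one at a time and leaves $\kappa_i(U)\chi$.
\end{proof}

For a prime field $k$ we have $[\one_k,\one_k]=\mathrm{GW}(k)$ by Morel's theorem \cite{Mor}. An element of rank $1$, and of signature $1$ if $k=\mathbb Q$, differs from $1$ by a nilpotent and is therefore a unit.

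\begin{lemma}\label{lem:numbers}
Let $k$ be a prime field and $U=k^{d+8j}$. Equip $U$ with the standard symmetric form if $k\ne\FF_2$. If $k=\FF_2$, assume that $d$ is even and use the standard symplectic form. The rank of $\tau_{U,d}(1)$, and its signature if $k=\mathbb Q$, are equal up to sign to
\[
g_d(j)=\binom{\lfloor d/2\rfloor+4j}{\lfloor d/2\rfloor}.
\]
\end{lemma}

\begin{proof}
Put $n=d+8j$ and $X=\Gr_d(U)$. The number $g_d(j)$ is the value at $z=-1$ of the Gaussian binomial coefficient $\binom nd_z$.

We compute the rank in Chow groups. The class of $D_d(U)$ in $J_d(U)$ is the top Chern class of $P^\vee\otimes(U/P)^\vee$. By torus localization, its degree on $X$ is
\[
\sum_{|I|=d}\ \prod_{\alpha\in I,\ \beta\notin I}\frac{x_\alpha+x_\beta}{x_\alpha-x_\beta},
\]
where $I\subset\{1,\dots,n\}$. This rational function is constant. Letting $x_1\gg\dots\gg x_n$ evaluates it as $\binom nd_{-1}$.

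We compute the signature by real realization. The element $\tau_{U,d}(1)$ is the composite
\[
\one\longrightarrow\Th_X(-T_X)\simeq\Th_{J_d(U)}(-T_X)\longrightarrow D_d(U)_+\longrightarrow\one.
\]
The first map is dual to $X_+\to\one$. Since $X(\RR)$ is connected, it realizes to the twisted fundamental class, up to sign. Since $U$ is positive definite, $D_d(U)(\RR)$ is a global section of $J_d(U)(\RR)\to X(\RR)$, with normal bundle $T_{X(\RR)}$. The degree of the composite is therefore the Euler characteristic of $X(\RR)$, up to sign. Counting Schubert cells gives $\binom nd_{-1}$ again.
\end{proof}

Let $E$ be the quadratic form over $\ZZ$ whose polar form is the $E_8$ lattice. Fix $r$, and define operators on $\Ch(\cQ_r;Y)$ by
\[
(\phi_j\kappa)(V)=(\tau\kappa)(V\perp E^j),\qquad
\Phi=\sum_{j=1}^{r+1}(-1)^{j+1}\binom{r+1}{j}\,\phi_j\circ\phi_j.
\]
They are natural in $Y$ and commute with base change. As only $j\ge1$ occurs, every class $\Phi\kappa$ extends along the map $x_E\colon\cQ_r\to\cQ_{r+8}$ that adds $E$.

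\begin{proposition}\label{prop:fields}
If $S$ is a scheme over a prime field $k$, then $\Phi$ is bijective for every $Y\in\SH(S)$.
\end{proposition}

\begin{proof}
Suppose first that $k\ne\FF_2$. The polar form identifies $\cQ_n$ with $\cH_n$ for $R=\cO$. It sends $E$ to $\un^8$, because the $E_8$ lattice and $\ZZ^8$ agree after inverting $2$. By Lemma~\ref{lem:triangular}, all the $\phi_j$ preserve one finite filtration. On its graded pieces they act by the elements of Lemma~\ref{lem:numbers}, with $0\le d\le r$. So $\Phi$ acts on each piece by an element of $\mathrm{GW}(k)$ whose rank, and signature if $k=\mathbb Q$, equal
\[
\sum_{j=1}^{r+1}(-1)^{j+1}\binom{r+1}{j}g_d(j)^2=g_d(0)^2=1.
\]
The first equality holds because $g_d^2$ is a polynomial of degree at most $r$. These elements are units, so $\Phi$ is bijective.

Suppose next that $k=\FF_2$ and $r$ is even. For even $n$, the polar form defines a map $\cQ_n\to\B\Sp_n$. It is a torsor under the vector bundle of quadratic functions with zero polar form. It therefore identifies characteristic classes, compatibly with transfers and orthogonal sums. It sends $E$ to the hermitian form $\un^4$ over $R=M_2(\cO)$. The preceding argument applies with this $R$ and with $d$ even.

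Finally let $k=\FF_2$ and let $r$ be odd. The radical $L$ of a form $V$ of odd rank $n$ is a line subbundle, and its complements form an affine bundle. So $\cQ_1\times\cQ_{n-1}\to\cQ_n$ identifies characteristic classes. We claim that
\begin{equation}\label{eq:odd}
(\tau\kappa)(L\perp V_1)=\tau_{V_1,r-1}\bigl(\kappa(L\perp W_1)\bigr),
\end{equation}
where $W_1$ is the tautological summand of $V_1$.

For $V=L\perp V_1$, the scheme $D_r(V)$ lies over $X_0=\{L\subset P\}\cong\Gr_{r-1}(V_1)$, since $W=(W')^\perp$. Passing to $V/L$ gives an affine bundle $J_r(V)|_{X_0}\to J_{r-1}(V_1)$. The section $\sigma$ restricts to the pullback of the section for $V_1$, so $D_r(V)$ is the preimage of $D_{r-1}(V_1)$. For $\ell\in L$ and $y'\in P'$ we have
\[
\sigma(y',p\ell)=-b(y',\ell-p\ell).
\]
When $P$ moves away from $X_0$ as the graph of a map $\varphi$, the class of $\ell$ in $V/P$ is $-\varphi(\ell)$. So $\nu$ induces the identity of $N_{X_0/X}=\Hom(L,W')$. Both parts of Proposition~\ref{prop:props} now give \eqref{eq:odd}.

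By \eqref{eq:odd}, $\Phi$ acts on $\kappa(L\perp-)$ by the same combination of the operators $\phi_j^2$ in rank $r-1$. The even case shows that this action is bijective over any base carrying $L$. It commutes with base change, so its inverse is natural in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model} we may take $S=\operatorname{Spec}\ZZ$. The cases $\GL_n$ and $\Sp_{2n}$ are contained in Theorem~\ref{thm:herm}.

Let $Y=\cQ_{r,+}$, with tautological class $\iota$. The class $\Phi\iota$ extends along $x_E$. By Lemma~\ref{lem:classes}(i) it is represented by a composite
\[
\psi\colon\cQ_{r,+}\xrightarrow{\ x_E\ }\cQ_{r+8,+}\longrightarrow\cQ_{r,+}.
\]
We show that $\psi$ is an equivalence. Pullback to the residue fields of $\ZZ$ is conservative \cite[Proposition~B.3]{BH}, so it suffices to treat $\psi_k$ for each prime field $k$.

Naturality gives $\Phi(g\iota)=g\psi_k\iota$ for every map $g$ out of $Y_k$. Since $\Phi$ is surjective, there is a $g$ with $g\psi_k\iota=\iota$. By Lemma~\ref{lem:classes}(ii), $\psi_k$ is injective on $[K,-]$ for compact $K$. Now let $g$ be the map from $Y_k$ to the cofiber of $\psi_k$. Then $\Phi(g\iota)=0$, so $g\iota=0$ by injectivity of $\Phi$. Thus $\psi_k$ is also surjective on $[K,-]$, and it is an equivalence.

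We have shown that $x_E$ has a stable retraction in every rank. Changing the sign of all forms gives the same for $x_{-E}$. Since $E\perp(-E)$ is a sum of eight hyperbolic planes, the composite
\[
\B\Or_{r,+}\longrightarrow\B\Or_{r+2,+}\longrightarrow\B\Or_{r+16,+}
\]
has a retraction. Hence so does its first map. This settles $\Or_{2n}$ and $\Or_{2n+1}$.

Lastly, $\Or_{2n+1}=\mu_2\times\SO_{2n+1}$. A retraction for the special orthogonal groups is therefore given by
\[
\B\SO_{2n+3,+}\longrightarrow\B\Or_{2n+3,+}\longrightarrow\B\Or_{2n+1,+}\longrightarrow\B\SO_{2n+1,+}.\qedhere
\]
\end{proof}

\section{The Splitting without Homotopy Invariance}\label{sec:ms}

Affine bundles need not be equivalences in $\MS$. For $\GL_n$ we can avoid them and work on the Grassmannian itself. We use the Nisnevich-local category of \cite{AHI2}, index Thom spectra by geometric vector bundles, and need the following facts.

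\begin{enumerate}[label=(\alph*)]
\item Blowup squares of smooth closed pairs are cocartesian. The Thom spectrum $\Sigma^F\one=\PP(F\oplus\cO)/\PP(F)$ of a vector bundle $F$ is invertible. It and the zero section $\epsilon_F\colon\one\to\Sigma^F\one$ are multiplicative in $F$ \cite[\S\S2, 3, 7]{AHI1}.
\item Any section of $F$, viewed as a map to $\PP(F\oplus\cO)$, is stably homotopic to the zero section. The map $\operatorname{colim}_N\Gr_n(\cO^N)\to\B\GL_n$ is a stable equivalence \cite[Theorems~1.4 and~1.5]{AHI1}.
\item A closed immersion $Z\to X$ of smooth $B$-schemes has Gysin maps $\Th_X(\xi)\to\Th_Z(\xi+N_{Z/X})$, constructed by Tang. They are compatible with composition, transverse pullback, products and change of base. For the zero section of $\PP(F\oplus\cO)$, the Gysin map exhibits $\Sigma^F\one$ as the cofiber of $\PP(F)_+\to\PP(F\oplus\cO)_+$ \cite[\S2]{AHI2}.
\item For $X$ smooth and projective over $B$, the Gysin map of the diagonal induces a perfect pairing $\mathrm{ev}_X\colon X_+\wedge\Th_X(-T_X)\to\one_B$ \cite[Theorem~1.1 and the discussion following it]{AHI2}.
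\end{enumerate}

Let $[X]\colon\one_B\to\Th_X(-T_X)$ be the dual of $X_+\to\one_B$.

\begin{lemma}\label{lem:euler}
Let $X$ be smooth and projective over $B$. Let $i\colon Z\to X$ be the zero scheme of a section of $F$, with $Z$ smooth over $B$ and of codimension $\operatorname{rank}F$. Up to an automorphism of $\Sigma^F\one$ that is natural in $F$ and its base, $\epsilon_F\circ[X]$ equals
\[
\one_B\xrightarrow{[Z]}\Th_Z(-T_Z)\simeq\Th_Z(F-T_X)\longrightarrow\Th_X(F-T_X).
\]
\end{lemma}

\begin{proof}
By (b) and (c), up to such an automorphism, $\epsilon_F$ is the given section $X\to\PP(F\oplus\cO)$ followed by the Gysin map of the zero section. By transverse pullback, this is $\gys_i$ followed by the map induced by $i$. It remains to see that $\gys_i\circ[X]=[Z]$.

The diagonal of $X$ pulls back transversely to the graph $Z\to Z\times X$, which factors through the diagonal of $Z$. So (c) gives
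\[
\mathrm{ev}_X\circ(i\wedge\id)=\mathrm{ev}_Z\circ(\id\wedge\gys_i).
\]
Thus $\gys_i$ is dual to $Z_+\to X_+$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
By (b) and base change we may work over $\ZZ$. Put $C_r=\Th_{\B\GL_r}(\gamma_r^\vee)$.

The subspaces containing the last summand form a copy of $\Gr_{r-1}(\cO^N)$ in $\Gr_r(\cO^N\oplus\cO)$. The blowup along it classifies pairs $(P_0,P)$ of rank $r$ subbundles with $P_0\subset\cO^N$ and $P\subset P_0\oplus\cO$. It is thus the bundle $\PP(P_0^\vee\oplus\cO)$ over $\Gr_r(\cO^N)$, with exceptional divisor $\PP(P_0^\vee)$. Letting $N$ grow and using (a) and (b), we obtain a cofiber sequence
\begin{equation}\label{eq:cofiber}
\B\GL_{r-1,+}\longrightarrow\B\GL_{r,+}\longrightarrow C_r
\end{equation}
whose second map is the zero section.

For a subbundle $V$ of a trivial bundle on $B$, put $X=\Gr_r(V)$ and define
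\[
\pi_r(V)\colon\one_B\xrightarrow{[X]}\Th_X(-T_X)\xrightarrow{\epsilon_{T_X}}X_+\xrightarrow{\epsilon_{P^\vee}}\Th_X(P^\vee)\longrightarrow(C_r)_B.
\]
This commutes with base change. When $V$ has rank $r$, it is given by the zero section.

Suppose that $V=V_0\oplus\cO$. The last coordinate is a section of $P^\vee$ with zero scheme $X_0=\Gr_r(V_0)$, and $T_X|_{X_0}=T_{X_0}\oplus P^\vee$. Apply $\epsilon_{P^\vee}$ before $\epsilon_{T_X}$ and use Lemma~\ref{lem:euler}. The composite then passes through $[X_0]$, followed by $\epsilon_{T_X}|_{X_0}=\epsilon_{T_{X_0}}\wedge\epsilon_{P^\vee}$. Hence
\begin{equation}\label{eq:msstable}
\pi_r(V_0\oplus\cO)=u_r\circ\pi_r(V_0)
\end{equation}
for an automorphism $u_r$ of $C_r$. It accounts for the automorphism in Lemma~\ref{lem:euler} and the interchange of two copies of the invertible object $\Sigma^{P^\vee}\one$. Both are natural in $P$ alone.

Evaluate $\pi_r$ on the universal bundles over the schemes $\Gr_n(\cO^N)$. By the Milnor sequence, the resulting classes come from a map $\pi_{r,n}\colon\B\GL_{n,+}\to C_r$. We prove by induction that $(\pi_{r,n})_{r\le n}$ is an equivalence, the case $n=0$ being clear. Since $\MS_\ZZ$ is compactly generated, this can be checked on $[K,-]$ for compact $K$. On these groups only the restrictions to finite Grassmannians matter.

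By \eqref{eq:msstable} and induction, $(\pi_{r,n})_{r<n}$ restricts to an equivalence on $\B\GL_{n-1,+}$. So \eqref{eq:cofiber} splits for $r=n$. On $[K,-]$ the map $\pi_{n,n}$ agrees with the quotient map to $C_n$, which completes the induction.
\end{proof}

\appendix
\section{Characteristic Classes of Forms}\label{sec:app}

Let $\cM$ be $\cH_n$ or $\cQ_n$, regarded as a presheaf of groupoids on smooth $S$-schemes. Let $B_N$ classify idempotents of $R^N$ with image of rank $n$, together with a form of the given kind on the image. It is smooth over $S$. The next lemma is a variant of the geometric model of Morel and Voevodsky \cite[\S4.2]{MV}.

\begin{lemma}\label{lem:model}
The map $\operatorname{colim}_NB_N\to\cM$ is a motivic equivalence. In particular, $\cM_+\in\SH(S)$ is compatible with arbitrary base change.
\end{lemma}

\begin{proof}
By universality of colimits and Zariski descent, it suffices to consider the fiber over a form with free underlying module. At stage $N$ this fiber classifies maps $\alpha\colon R^n\to R^N$ with a chosen left inverse. It is an affine bundle over the scheme $I_N$ of locally split injections. The homotopies $(\alpha,s\cdot\id)$ and $((1-s)\alpha,\id)$ contract the inclusion $I_N\to I_{N+n}$. So the colimit is contractible.
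\end{proof}

\begin{definition}
Consider all $S$-schemes $B$ and all $V\in\cM(B)$ whose underlying module is a direct summand of some $R_B^N$. A \emph{characteristic class} assigns to each such $V$ an element $\kappa(V)\in Y(B)$, compatibly with isometries and pullback. These classes form the group $\Ch(\cM;Y)$. Classes of pairs of forms are defined in the same way.
\end{definition}

By Lemma~\ref{lem:model}, a form $V$ on $B$ defines a map $\iota(V)\colon\one_B\to(\cM_+)_B$. This is the \emph{tautological class} $\iota\in\Ch(\cM;\cM_+)$. A map $g\colon\cM_+\to Y$ \emph{represents} the class $g\iota$.

\begin{lemma}\label{lem:classes}
\leavevmode
\begin{enumerate}
\item Every characteristic class is represented by a map $\cM_+\to Y$.
\item Two maps representing the same class agree on $[K,\cM_+]$ for every compact $K$.
\item Let $x\colon\cM\to\cM'$ be orthogonal sum with a fixed form on a free module. If $\iota$ extends to a characteristic class on $\cM'$, then $x$ has a retraction in $\SH(S)$.
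\end{enumerate}
\end{lemma}

\begin{proof}
Every form in the definition is pulled back from some $B_N$. So a class is determined by its values in the groups $Y(B_N)=[B_{N,+},Y]$. These values are compatible, and the Milnor sequence gives (i). A map from a compact object to $\cM_+$ factors through some $B_{N,+}$, which gives (ii). For (iii), represent the extension by $g\colon\cM'_+\to\cM_+$. By (ii), $gx$ is the identity on $[K,\cM_+]$ for all compact $K$. As $\SH(S)$ is compactly generated, $gx$ is an equivalence.
\end{proof}

\end{document}
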